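# Quantum bounce and effective dynamics for arbitrary states in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the spatially flat model with a massless scalar field indicate that the bounce of loop quantum cosmology survives for squeezed and multipeaked states. They also indicate that the effective theory underestimates the bounce volume and that fluctuations stay bounded throughout the evolution. We prove general versions of these statements for the non-solvable constraint used in the simulations, with its inverse volume corrections. For every physical state we obtain an explicit bound on the probability of small volumes and a strict inequality between the quantum volume and the effective bounce volume. We also show that a finite mean logarithmic volume stays finite, as conjectured by Kamiński. Our main result is that the effective trajectory holds as an operator equation for the logarithm of the volume, once the bounce time is promoted to an operator conjugate to the field momentum. The error is uniform in time and is controlled by a single inverse moment of the field momentum, whatever the squeezing or shape of the state. This gives a formula for the excess of the bounce volume over its effective value, and a triangle inequality for the fluctuations at all intermediate times.

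## I. INTRODUCTION

In loop quantum cosmology (LQC) the Hamiltonian constraint is a difference equation in the volume, and the big bang gives way to a bounce. Ashtekar, Pawłowski and Singh (APS) found this by numerically evolving sharply peaked states of the flat model with a massless scalar field [1]. Such states closely follow an effective dynamics [2,3]. Widely spread Gaussians were studied in Ref. [4], and Diener, Gupt, Megevand and Singh [5] went on to squeezed and multipeaked states. In all their simulations the state bounced, and it did so above the effective bounce volume. For their multipeaked states they also observed that the dispersion of $\ln V$ obeys a triangle inequality during the whole evolution. A recent review still rests the non-Gaussian case on numerical evidence [6].

Most analytical results concern a simplified, solvable constraint (sLQC) [7]. There the energy density is bounded and the mean volume follows a hyperbolic cosine. For sLQC one also has bounds on fluctuations [8], formulas for squeezed states [9], generalized effective equations [10], and the decay of eigenfunctions at small volume [11].

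Less is known for the APS constraint. The essential spectrum of the density operator is $[0,\rho_{\max}]$ [12]. Kamiński and Pawłowski [13] derived triangle inequalities between the dispersions in the distant past and future, using a bound on a scattering phase which they checked numerically. The evolution in different prescriptions has been compared numerically [14]. Finally, Kamiński [15] showed that the mean volume diverges under exact positive frequency evolution, because of a tail invisible to simulations. He conjectured that $\langle\ln V\rangle$ is well behaved.

In this article we treat the APS constraint analytically, with no assumption of peakedness. Let $\kappa=\sqrt{12\pi G}$, and let $\hat V_c=\hat p_\phi/\sqrt{2\rho_{\max}}$ be the effective bounce volume regarded as an operator. We construct a representation in which

$$
\ln \hat V|_\phi=\ln\hat V_c+\ln\cosh(\kappa\phi-\hat t\,)+\text{remainder},\qquad \hat p_\phi=-i\hbar\kappa\,\partial_t . \tag{1.1}
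$$

Put $\varepsilon=\hbar\kappa\langle \hat p_\phi^{-4}\rangle^{1/4}$. Acting on a state, the remainder has norm $O(\varepsilon)$ and expectation value $O(\varepsilon^\theta)$ for every $\theta<2$. The constants depend neither on $\phi$ nor on the state. To our knowledge, no error bound of this kind was known for the APS model.

Sec. II recalls the model, and Sec. III develops the estimates. Sec. IV contains the theorems and their consequences for fluctuations, energy density and the effective theory. Sec. V discusses their scope.

## II. THE SPATIALLY FLAT MODEL: CONSTRAINT, FLUCTUATIONS AND EFFECTIVE DYNAMICS

### A. Quantum Hamiltonian constraint

As in Ref. [5], we take states with $\Psi(-v)=\Psi(v)$ on the lattice $v\in4\mathbb Z$. The volume is $V=V_0|v|/2$, where $V_0=4\pi\gamma\lambda\, l_{\rm Pl}^2$, $\gamma$ is the Barbero-Immirzi parameter and $\lambda^2$ is the area gap. With $\tau=\kappa\phi$, the constraint reads $\partial_\tau^2\Psi=-K^2\Psi$, where

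$$
B(v)\,K^2\Psi(v)=\frac{|v+2|}{16}\big[\Psi(v)-\Psi(v+4)\big]+\frac{|v-2|}{16}\big[\Psi(v)-\Psi(v-4)\big], \tag{2.1}
$$

$$
B(v)=\frac{27}{8}|v|\,\Big||v+1|^{1/3}-|v-1|^{1/3}\Big|^3 . \tag{2.2}
$$

The squared norm is $\sum_vB|\Psi|^2$, and states are always normalized. Since $B(0)=0$, eq. (2.1) at $v=0$ imposes $\Psi(0)=\Psi(4)$ [12]. The constant solution of $K^2\Psi=0$ is not normalizable, so $K^2$ is essentially self-adjoint by Weyl's criterion. Physical states evolve by $e^{i\tau K}$ with $K\ge0$, and $\hat p_\phi=\hbar\kappa K$.

### B. Dispersions in $p_\phi$ and $V$

According to Ref. [15], no nonzero state has finite $\langle V\rangle$ at two different times. (Ref. [16] argues that this obstruction is absent when the spectrum is nondegenerate, as it is here. However, the eigenfunctions are polynomials in $k^2$, where $k$ is the eigenvalue of $K$. The analytic transforms $h_\tau(k)$ of the state used in both papers are therefore even, and $h_\tau=e^{ik\tau}h_0$ still forces $h_0=0$. None of our proofs depends on this point.)

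We therefore work with probabilities and with $\ln V$, and write

$$
\sigma_V(\phi)=\Delta\ln \hat V|_\phi,\qquad \sigma=\Delta\ln\hat p_\phi . \tag{2.3}
$$

Let $\sigma_\pm$ be any accumulation values of $\sigma_V(\phi)$ as $\phi\to\pm\infty$. The triangle inequality of Ref. [13] is $|\sigma_+-\sigma_-|\le2\sigma$.

### C. Effective dynamics

The effective Friedmann equation is $H^2=\frac{8\pi G}{3}\rho(1-\rho/\rho_{\max})$, with $\rho_{\max}=3/(8\pi G\gamma^2\lambda^2)$. Its solutions are

$$
V_{\rm eff}(\phi)=V_c\cosh\kappa(\phi-\phi_{\rm b}),\qquad V_c=p_\phi/\sqrt{2\rho_{\max}} . \tag{2.4}
$$

The corresponding operator is $\hat V_c=V_0K$, whose distribution is constant in time.

## III. PHYSICAL STATES AND ANALYTICAL SCHEME

Below, $C$ denotes a numerical constant that may change from line to line. It may depend on exponents such as $\theta$, but never on the state, the time or $\gamma$.

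### A. A square root of the constraint

We write the constraint as the square of a nearest neighbor operator, a structure familiar from Ref. [17]. Put $m=v/2$, so that physical sites have even $m$, and add auxiliary sites at odd $m$. Define $w_{-m}=w_m$ by

$$
w_0=w_1=0,\qquad w_m=m\ \ (m\ge3\text{ odd}),\qquad w_m=\frac1{2B(2m)}\ \ (m\ge2\text{ even}).
$$

For even $m\geq 2$ one has $m/w_m=I(2m)^3$, where

$$
I(v)=\frac12\int_{-1}^1(1+s/v)^{-2/3}ds=1+\frac5{27v^2}+\dots
$$

This series in $v^{-2}$ has positive decreasing coefficients, so $0<I-1\le16/(81v^2)$ for $v\ge4$. Thus $e_m=1/w_m-1/m$ vanishes for odd $m$, while for even $m$

$$
0<e_m\le\frac1{6m^3},\qquad e_m=\frac5{36m^3}+O(m^{-5}). \tag{3.1}
$$

In particular $\frac{24}{25}m\le w_m\le m$ for $m\geq2$.

Let $\mathcal S$ be the space of sequences in $\ell^2(\mathbb Z)$ with $\chi_{-m}=\chi_m$. Let $\mathcal K$ be the subspace supported on $|m|\ge2$, and $P$ the projection onto it. Define

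$$
(iD\chi)_m=a_{m-1}\chi_{m-1}-a_m\chi_{m+1},\qquad a_m=\tfrac12\,{\rm sgn}(m+\tfrac12)\sqrt{w_mw_{m+1}} . \tag{3.2}
$$

By Carleman's criterion, $D$ is essentially self-adjoint on finite sequences. It preserves $\mathcal K$, and we set $U(\tau)=e^{i\tau D}$.

A physical state defines $\psi_m=\sqrt{B(2m)}\,\Psi(2m)$ on even sites and $\psi_m=0$ on odd sites. Substitution shows that $D^2$ acts on $\psi$ as the operator $K^2$ of eq. (2.1).

Let $M$ be multiplication by $|m|$. From eq. (3.2),

$$
\|D\chi\|^2\le\sum_m2(a_m^2+a_{m-1}^2)|\chi_m|^2\le\sum_m|m|\,w_m|\chi_m|^2\le\|M\chi\|^2 . \tag{3.3}
$$

Hence $\|M^{-1}D\|\le1$ on $\mathcal K$.

The operator $\Pi=(-1)^M$ anticommutes with $D$, and Lemma 1 shows that $D$ has no kernel in $\mathcal K$. Let $P_\pm$ project on $\pm D>0$. Then

$$
\chi=\sqrt2P_+\psi,\qquad \psi=(\chi+\Pi\chi)/\sqrt2 \tag{3.4}
$$

identifies the physical Hilbert space unitarily with the range of $P_+$, and $K$ with $D$.

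### B. Time spent at small volumes

In this subsection and the next we identify $\mathcal K$ with $\ell^2(m\ge2)$. We use Kato's positive commutator method [18] and a Turán-type determinant [19].

**Lemma 1.** *On $\mathcal K$ the spectrum of $D$ is purely absolutely continuous. Its delta-normalized eigenfunctions $u_m(k)$ obey, for almost every $k$,*

$$
|u_2|^2+k^2\sum_m\frac{|u_m|^2}{m^2}\le C,\qquad |u_m|^2\le \frac Cm\quad(m\ge3|k|). \tag{3.5}
$$

*For $0<a\le2$ and $\chi\in\mathcal K$,*

$$
\int_{-\infty}^\infty\|M^{-a}U(\tau)\chi\|^2d\tau\le C\,\|(1+|D|)^{-a}\chi\|^2 . \tag{3.6}
$$

*Proof.* In terms of $y_m=\sqrt{w_m}\chi_m$, the evolution is $\dot y_m=\frac12w_m(y_{m-1}-y_{m+1})$, with $y_1=0$. For a diagonal operator $X$ with increments $d_m=X_{m+1}-X_m$, define

$$
q_m=d_{m-1}-d_m,\qquad p_m=\tfrac12w_m(d_{m-1}+d_m),\qquad p_1=0 .
$$

Then $\frac{d}{d\tau}\langle X\rangle=J$, where $J=\sum d_m\,{\rm Re}\,\bar y_my_{m+1}$. Next, $\dot J=\sum{\rm Re}\,\dot{\bar y}_m(d_my_{m+1}+d_{m-1}y_{m-1})$, and the bracket equals $[p_m(y_{m+1}+y_{m-1})+q_m\dot y_m]/w_m$. Summation by parts gives

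$$
\dot J=\sum_m\tfrac12w_m(p_{m+1}-p_{m-1})|\chi_m|^2+\sum_mq_m|(D\chi)_m|^2 . \tag{3.7}
$$

This is an identity of quadratic forms on finite sequences. For the choices of $d_m$ made below it extends to the domain of $D$ by continuity.

Choose

$$
d_m=2\sum_{j\ge1}\frac{(-1)^{j-1}}{w_{m+j}} . \tag{3.8}
$$

Then $p_m=1$ for all $m\geq2$, and

$$
q_m=2\int_0^1\frac{s^{m-1}(1-s)}{1+s}\,ds+2e_m+4\sum_{j\ge1}(-1)^je_{m+j} .
$$

The first term lies between $1/(2m^2)$ and $2/m^2$. The rest is $O(m^{-2})$ and is positive for even $m$. For odd $m$ it is at least $-\frac13\int_m^\infty s^{-3}ds=-1/(6m^2)$, by eq. (3.1) and the convexity of $s^{-3}$. Therefore

$$
\frac1{3m^2}\le q_m\le\frac C{m^2},\qquad 0<d_m<\frac1{w_m},\qquad |J|\le2\|\chi\|^2 .
$$

Integrating eq. (3.7) over time yields

$$
\int d\tau\Big[\tfrac12w_2|\chi_2(\tau)|^2+\sum_mq_m|(D\chi)_m(\tau)|^2\Big]\le4\|\chi\|^2 .
$$

Take for $\chi$ the basis vector at $m=2$, which is cyclic. Its spectral measure then has a square integrable Fourier transform, which proves absolute continuity. For general $\chi$, Plancherel's theorem gives

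$$
S_\infty:=w_2|u_2|^2+2k^2\sum_mq_m|u_m|^2\le4/\pi
$$

for almost every $k$. This is the first bound in (3.5).

Write $\sqrt{w_m}\,u_m=(-i)^mr_m$ with $r_m$ real, so that $r_{m-1}+r_{m+1}=2kr_m/w_m$. The quantities $S_m=r_m^2+r_{m+1}^2-2kd_mr_mr_{m+1}$ satisfy

$$
S_1=r_2^2,\qquad S_m-S_{m-1}=2k^2q_m|u_m|^2 ,
$$

so $S_m\le S_\infty$. For $m\ge3|k|$ we have $|k|d_m<\frac12$, and hence $r_m^2\le2S_m$. This is the second bound.

By Plancherel's theorem, eq. (3.6) follows from $\sum m^{-2a}|u_m|^2\le C(1+|k|)^{-2a}$. The terms with $m\ge3|k|$ obey this by the second bound. For the others, the inequality $|k||u_m|\le m(|u_{m-1}|+|u_{m+1}|)$ and the first bound give $\sum m^{-4}|u_m|^2\le Ck^{-4}$. They therefore contribute at most $C(3|k|)^{4-2a}k^{-4}$, and they occur only when $|k|>2/3$. ∎

### C. Removing the auxiliary sites

The physical volume is measured on $\psi$, whereas the simple evolution is that of $\chi$. The next lemma compares the two.

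**Lemma 2.** *(i) If $\langle\ln V\rangle$ or $\langle(\ln V)^2\rangle$ is finite at one time, it is finite at all times.*

*(ii) Let $\psi$ and $\chi$ be related by (3.4), with $\|K^{-1}\psi\|<\infty$. Then $\psi$ lies in the domain of $\ln M$ if and only if $\chi$ does, and in that case*

$$
\|\sqrt2P_+\ln M\,\psi-\ln M\,\chi\|\le C\|K^{-1}\psi\|,\qquad
|\langle\ln M\rangle_\psi-\langle\ln M\rangle_\chi|\le C\|K^{-1}\psi\|^2 . \tag{3.9}
$$

*Proof.* Let $X$ have the increments (3.8). Then $X_{m+1}-X_{m-1}=2/m+O(m^{-3})$ and $d_m\to0$. We can therefore fix $X_2$ so that $X_m=\ln m+O(m^{-2})$.

For $L\ge1$, let $X^L$ have the same value at $m=2$ and increments $d_me^{-m/L}$. It is bounded, and it increases to $X$ as $L\to\infty$. For $X^L$ one has $0<q_m\le C/m^2$ and $p_m=e^{-m/L}(1+O(1/L))$. The coefficient of $|\chi_m|^2$ in (3.7) is thus bounded in modulus by $C\delta_{m2}+C(m/L)e^{-m/L}$.

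Eq. (3.7) is the quadratic form of $-A$, where $A=[D,[D,X^L]]$. By eq. (3.3), $\|A\|\le C$. Moreover, (3.5) gives $\sum_{m<3|k|}|u_m|^2\le C$, and hence $\sum_m(m/L)e^{-m/L}|u_m|^2\le C$. By the Cauchy-Schwarz inequality, the kernel of $A$ in the eigenbasis satisfies $|A(k,k')|\le C$. Both bounds are uniform in $L$.

Under (3.4), the physical operator $X^L$ becomes $P_+X^LP_++Z$, with $Z=\Pi P_-X^LP_+$. Between vectors whose spectral supports are compact and avoid zero, two integrations by parts give

$$
P_-X^LP_+=\int_0^\infty s\,e^{sD}P_-AP_+e^{-sD}\,ds .
$$

The two bounds on $A$ then imply

$$
|\langle\chi,Z\chi\rangle|\le C\|D^{-1}\chi\|^2,\qquad |Z(k,k')|\le \frac{C}{(k+k')^2}\quad(k,k'>0).
$$

By Hilbert's inequality, the kernel $1/(k+k')$ defines a bounded operator on $L^2(\mathbb R_+)$. Using also $|e^{i\tau(k'-k)}-1|\le|\tau|(k+k')$, we get

$$
\|Z\chi\|\le C\|D^{-1}\chi\|,\qquad \|U(-\tau)ZU(\tau)-Z\|\le C|\tau| .
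$$

These estimates extend by density.

Since $|J|\le2\|\chi\|^2$ also holds for $X^L$, the physical operator $X^L$ changes in norm by at most $C|\tau|$ in time $\tau$. Monotone convergence as $L\to\infty$ proves (i).

Next, $\|\sqrt2P_+X^L\psi-X^L\chi\|\le2\|Z\chi\|$, and the two means differ by $\langle\chi,Z\chi\rangle$. The same limit gives (ii) with $X$ in place of $\ln M$. The difference $X-\ln M=O(M^{-2})$ contributes errors of the same size, because $\|M^{-1}\xi\|\le\|D^{-1}\xi\|$. ∎

### D. A solvable comparison dynamics

Let $D_0$ be the operator (3.2) on $\mathcal S$ with $a_m$ replaced by $(2m+1)/4$, and let $U_0(\tau)=e^{i\tau D_0}$. We use the change of variable that solves sLQC [7]. For $\xi\in\mathcal S$ put

$$
\Xi(\beta)=\frac1{\sqrt{2\pi}}\sum_m\xi_me^{im\beta},\qquad F(t)=\sqrt{2\sin\beta}\;\Xi(\beta),\qquad \beta=2\arctan e^t . \tag{3.10}
$$

Here $\sin\beta={\rm sech}\,t$ and $\cos\beta=-\tanh t$. The map $\xi\mapsto F$ is unitary onto $L^2(\mathbb R)$, and we use it to identify the two spaces. One finds $iD_0\Xi=(\sin\beta\,\partial_\beta+\frac12\cos\beta)\Xi$, so

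$$
D_0=-i\partial_t,\qquad U_0(\tau)F(t)=F(t+\tau).
$$

Let $f$ be multiplication by $f_m=(\ln\Gamma)'(|m|+\frac12)=\ln|m|+O(m^{-2})$. For every integer $m$ we have $f_{m+1}-f_m=1/(m+\frac12)$. Hence $[f,iD_0]=\cos\beta$, and $[f,D]$ is bounded as well. Truncating $f$ shows that both groups preserve its domain. Integrating the commutator gives

$$
U_0(s)fU_0(-s)=f+h_s,\qquad h_s=\ln\frac{\cosh(t+s)}{\cosh t}=\ln(\cosh s-\sinh s\cos\beta). \tag{3.11}
$$

The next identity is a form of the known conformal covariance of the logarithmic Laplacian (compare [20]). We include a derivation.

**Lemma 3.** *Let $g(k)={\rm Re}\,(\ln\Gamma)'(\frac12+ik)-\pi/(2\cosh\pi k)$, and let $F$ be in the domain of $g(D_0)$. Then $F$ is in the domain of $f$ if and only if $tF\in L^2$, and in that case*

$$
fF=g(D_0)F+(\ln\cosh t)\,F . \tag{3.12}
$$

*Proof.* For $0<\alpha<1$ put $c_\alpha=2\Gamma(\alpha)\cos\frac{\pi\alpha}2$. Convolution on the circle with $|2\sin\frac\beta2|^{\alpha-1}/c_\alpha$ has eigenvalues $\Gamma(|m|+\frac{1-\alpha}2)/\Gamma(|m|+\frac{1+\alpha}2)$. Now

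$$
\sin^2\tfrac{\beta-\beta'}2=\frac{\sinh^2\frac{t-t'}2}{\cosh t\cosh t'},\qquad
\sin^2\tfrac{\beta+\beta'}2=\frac{\cosh^2\frac{t-t'}2}{\cosh t\cosh t'} .
$$

On $\mathcal S$ the same operator is therefore $({\rm sech}\,t)^{\alpha/2}\,G_\alpha(D_0)\,({\rm sech}\,t)^{\alpha/2}$. Here $G_\alpha$ is the Fourier transform of $[\,|2\sinh\frac t2|^{\alpha-1}+(2\cosh\frac t2)^{\alpha-1}]/c_\alpha$. Euler's beta integral gives

$$
G_\alpha(k)=\frac1\pi\,\big|\Gamma(\tfrac{1-\alpha}2+ik)\big|^2\big(\cosh\pi k+\sin\tfrac{\pi\alpha}2\big).
$$

Finite sequences correspond to Schwartz functions of $t$, so matrix elements between them may be differentiated at $\alpha=0$. This proves (3.12) for finite sequences.

For general $F$, pair this identity with $F$. It follows that $-\ln|\sin\beta|\,\Xi$, which is integrable on the circle, has the Fourier coefficients of $(f-g(D_0))\xi$. One is square integrable exactly when the other is square summable. ∎

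Stirling's formula and the continuity of $g$ give

$$
|g(k)-\ln k|\le C\min(k^{-1},k^{-2}),\qquad k>0. \tag{3.13}
$$

### E. The wave operator

Write $\bar m=1+|m|$ and $\bar M=1+M$. The difference $W=D-D_0$ has the form (3.2), with coefficients which by (3.1) satisfy

$$
\delta_m=-\frac{c}{m+\frac12}+O(\bar m^{-2}),\qquad c=\frac7{72},\qquad m\in\mathbb Z. \tag{3.14}
$$

**Lemma 4.** *As $s\to\infty$, $\Omega_s=U_0(-s)U(s)$ converges strongly on $\mathcal K$ to a unitary $\Omega:\mathcal K\to\mathcal S$, with $\Omega D=D_0\Omega$. Moreover,*

$$
\sup_{\tau\in\mathbb R}\|U(\tau)\chi-U_0(\tau)\Omega\chi\|\le C\|(1+|D|)^{-1}\chi\| . \tag{3.15}
$$

*Proof.* We have $(iW\chi)_m=(\delta\chi)_{m-1}-(\delta\chi)_{m+1}+(\delta_{m+1}-\delta_m)\chi_{m+1}$. The first two terms form $2i\sin\beta\,(\delta\chi)$, so

$$
|\langle\xi,W\chi\rangle|\le C\big(\|\sin\beta\,\xi\|+\|\bar M^{-1}\xi\|\big)\|\bar M^{-1}\chi\| .
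$$

Since $\sin\beta={\rm sech}\,t$, we have $\int\|\sin\beta\,U_0(s)\xi\|^2ds=2\|\xi\|^2$. Inverting (3.10) gives

$$
(U_0(s)\xi)_m=\frac1{\sqrt\pi}\int F(t+s)\,\frac{\cos m\beta(t)}{\sqrt{\cosh t}}\,dt . \tag{3.16}
$$

By Young's inequality, this has $L^2(ds)$ norm at most $C\|\xi\|$ for every $m$. Hence $\int\|\bar M^{-1}U_0(s)\xi\|^2ds\le C\|\xi\|^2$.

Now integrate $\frac{d}{ds}\langle\xi,\Omega_s\chi\rangle=\langle U_0(s)\xi,iWU(s)\chi\rangle$, using the Cauchy-Schwarz inequality and eq. (3.6) with $a=1$. This shows that both $\Omega_s$ and $\Omega_s^\dagger$ converge strongly, and it gives (3.15). The limit is isometric and intertwines the two groups. Finally, $\|\Omega_s^\dagger\xi\|=\|PU_0(s)\xi\|\to\|\xi\|$, because $1-P$ has finite rank. So $\Omega$ is unitary. ∎

Closeness in norm says nothing about the unbounded operator $\ln V$. The central estimate is that $\Omega$ nearly commutes with it.

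**Lemma 5.** *One has $\Omega^\dagger f\Omega=f+R$, with $R$ bounded. For a unit vector $\chi=P_+\chi$ with $\varepsilon=\|D^{-2}\chi\|^{1/2}<\infty$, and for $0<\theta<2$,*

$$
|\langle\chi,R\chi\rangle|\le C\varepsilon^\theta,\qquad \|R\chi\|\le C\varepsilon . \tag{3.17}
$$

*Proof.* On $\mathcal K$ define $R_s=U(-s)P(f+h_s)U(s)-f$. Then $R_0=0$. By (3.11), the terms containing $D_0$ cancel in the derivative, leaving

$$
\frac{dR_s}{ds}=U(-s)P\,Q_s\,U(s),\qquad Q_s=[f+h_s,iW].
$$

*Step 1: matrix elements of $Q_s$.* The part $[f,iW]$ is tridiagonal, with entries $O(\bar m^{-2})$. Put $j=m-m'$ and $z=\tanh(s/2)$. Up to a constant, $h_s=\ln|1-ze^{i\beta}|^2$. Its matrix elements are thus $h(j)=-z^{|j|}/|j|$, and in a commutator we may set $h(0)=0$. Then

$$
[h_s,iW]_{mm'}=(\delta_m-\delta_{m'-1})\,h(j+1)-(\delta_{m-1}-\delta_{m'})\,h(j-1).
$$

With $\zeta_j={\rm sgn}(j)z^{|j|}$, the leading term of (3.14) contributes exactly

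$$
-c\left[\frac{\zeta_{j+1}-\zeta_{j-1}}{(m+\frac12)(m'-\frac12)}+\frac{j\,\zeta_{j-1}}{(m^2-\frac14)(m'^2-\frac14)}\right].
$$

For $s\ge0$, the numbers $\nu_j=|\zeta_{j+1}-\zeta_{j-1}|$ have sum at most 8. Let $n$ and $N$ be the smaller and the larger of $\bar m$ and $\bar m'$. Including the remainder in (3.14), we obtain

$$
|(Q_s)_{mm'}|\le \frac{C\nu_j}{nN}+\frac{C}{n^2(1+|j|)} .
$$

*Step 2: a weighted bound.* Put $a=\theta/4<\frac12$ and $b=3\theta/4<\frac32$, and multiply the last inequality by $N^an^b$.

- The first term becomes at most $C\nu_j$, which is summable in $j$.
- For $N\le2n$, the second becomes at most $C(1+|j|)^{\theta-3}$, which is also summable.
- For $N>2n$, the second becomes at most $CN^{a-1}n^{b-2}$, which is a Hilbert-Schmidt matrix.

Each piece is a bounded operator. Treating $|m|\ge|m'|$ and $|m|<|m'|$ separately, we find, uniformly in $s\geq0$,

$$
|\langle\xi,Q_s\chi\rangle|\le C\big(\|\bar M^{-a}\xi\|\,\|\bar M^{-b}\chi\|+\|\bar M^{-b}\xi\|\,\|\bar M^{-a}\chi\|\big).
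$$

By eq. (3.6), $R_s$ converges strongly to a bounded operator $R$. With $\Lambda=1+|D|$, it satisfies

$$
|\langle\xi,R\chi\rangle|\le C\big(\|\Lambda^{-a}\xi\|\,\|\Lambda^{-b}\chi\|+\|\Lambda^{-b}\xi\|\,\|\Lambda^{-a}\chi\|\big). \tag{3.18}
$$

*Step 3: identification of $R$.* For $\chi\in\mathcal K$ in the domain of $f$, eq. (3.11) gives

$$
f\,\Omega_s\chi=\Omega_s(f+R_s)\chi+U_0(-s)(1-P)h_sU(s)\chi .
$$

The last term has norm at most $C\sum_m|\chi_m(s)|/\bar m$. This tends to zero, since $\chi(s)=U(s)\chi$ tends weakly to zero and $1/\bar m$ is square summable. As $f$ is closed, $f\Omega\chi=\Omega(f+R)\chi$. Both $f+R$ and its extension $\Omega^\dagger f\Omega$ are self-adjoint, so they coincide.

*Step 4: the bounds.* Hölder's inequality gives $\|D^{-r}\chi\|\le\varepsilon^r$ for $0<r\le2$. So (3.18) implies the first bound in (3.17).

For the second, write $E_k$ for the projection on $D\ge k>0$. Eq. (3.18) with $\theta=1$ gives $\|E_{k/2}RE_k\|\le C/k$. The commutator $[D,R]=\Omega^\dagger[D_0,f]\Omega-[D,f]$ is bounded, so

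$$
(1-E_{k/2})RE_k=-\int_0^\infty e^{sD}(1-E_{k/2})[D,R]E_k\,e^{-sD}ds
$$

also has norm at most $C/k$. Thus $\|RE_k\|\le C/k$.

The part of $\chi$ with $2^j\le\varepsilon D<2^{j+1}$ has norm at most $\min(1,4^{j+1})$. Therefore

$$
\|R\chi\|\le C\varepsilon\sum_{j\in\mathbb Z}2^{-j}\min(1,4^{j+1})\le C\varepsilon .\qquad ∎
$$

## IV. RESULTS

### A. The bounce for arbitrary states

**Theorem 1.** *The following hold for every physical state and every $\phi$.*

*(a) For all integers $n,j\ge1$,*

$$
\sqrt{{\rm Prob}_\phi(V\le nV_0)}\;\le\;\sqrt{{\rm Prob}\big(V_c<(n+2j)V_0\big)}+2\exp\Big(-\frac{j^{3/2}}{\sqrt{n+2j}}\Big). \tag{4.1}
$$

*For fixed $n$, the left side tends to zero as $\phi\to\pm\infty$.*

*(b) If $u$ is a nonconstant operator monotone function on $(0,\infty)$ and both means are finite, then*

$$
\langle u(\hat V|_\phi)\rangle>\langle u(\hat V_c)\rangle . \tag{4.2}
$$

*(c) Finiteness of $\langle\ln V\rangle$, and of $\langle(\ln V)^2\rangle$, is preserved by the evolution.*

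*Proof.* For (a) we use Carne's Chebyshev polynomial argument [21]. Applied to a sequence supported on $|m|\le n$, a polynomial of degree $j$ in $D$ involves only the compression of $D$ to $|m|\le n+j$. By (3.3), this compression has norm at most $n+j$. The Chebyshev polynomial $T_j$ thus satisfies

$$
\|T_j(D/(n+j))\,1_{M\le n}\|\le1 .
$$

For $|k|\ge n+2j$, the inequality ${\rm arcosh}\,x\ge\sqrt{1-1/x}$ gives $|T_j(k/(n+j))|\ge\frac12\exp(j^{3/2}/\sqrt{n+2j})$. Hence $\|1_{M\le n}1_{|D|\ge n+2j}\|$ is at most the last term of (4.1). Splitting the state at $K=n+2j$ proves (4.1). The limit follows from absolute continuity and the Riemann-Lebesgue lemma.

For (b), eq. (3.3) says that $K^2\le Mw$ as quadratic forms. Since $x\mapsto u(V_0\sqrt x)$ is operator monotone, $\langle u(V_0K)\rangle\le\langle u(V_0\sqrt{Mw})\rangle$. Now $u$ is strictly increasing, and $w_m<|m|$ at every physical site. This gives (4.2).

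Part (c) is Lemma 2(i). ∎

Every state therefore comes from large volume and returns there. Penetration below the effective bounce volume is suppressed on the scale $V_0^{2/3}V_c^{1/3}$. Eq. (4.1) is a nonasymptotic counterpart, for the APS model, of the eigenfunction cutoff found by Craig in sLQC [11].

Eq. (4.2) proves that the effective theory always underestimates the bounce volume. It applies to $u=\ln V$, and to the regulated volume $u=LV/(L+V)$ for any $L>0$, whose mean is always finite. Part (c) establishes the conjecture of Ref. [15] in this model, in the sense that $\langle\ln V\rangle$ does not share the divergence of $\langle V\rangle$.

### B. Evolution

Call a state *admissible* if $\sigma$ is finite, $\sigma_V$ is finite at some time, and

$$
\varepsilon=\langle K^{-4}\rangle^{1/4}=\hbar\sqrt{12\pi G}\,\langle\hat p_\phi^{-4}\rangle^{1/4}<\infty .
$$

No bound is placed on the size of either dispersion.

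**Theorem 2.** *There is a unitary map $\Psi\mapsto F=\mathcal U\Psi$ from the physical Hilbert space onto the positive frequency subspace of $L^2(\mathbb R,dt)$. It takes $K$ to $-i\partial_t$ and has the following properties.*

*(a) For every state and every $\phi$,*

$$
\sqrt{B(v)}\,\Psi(v,\phi)=\sqrt{\frac2\pi}\int F(t+\kappa\phi)\,\frac{\cos(v\arctan e^t)}{\sqrt{\cosh t}}\,dt+r(v,\phi), \tag{4.3}
$$

*where $\big(\sum_v|r|^2\big)^{1/2}\le C\|(1+K)^{-1}\Psi\|$.*

*(b) A state with finite $\sigma$ and $\varepsilon$ is admissible if and only if $tF\in L^2$. For every admissible state, every $\phi$ and every $0<\theta<2$,*

$$
\Big\|\,\mathcal U\ln\hat V|_\phi\,\Psi-\big[\ln\hat V_c+\ln\cosh(\kappa\phi-t)\big]F\,\Big\|\le C\varepsilon , \tag{4.4}
$$

$$
\Big|\langle\ln\hat V|_\phi\rangle-\langle\ln\hat V_c\rangle-\int\ln\cosh(\kappa\phi-t)\,|F(t)|^2dt\,\Big|\le C\varepsilon^\theta . \tag{4.5}
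$$

*Proof.* Define $F=\Omega\chi$, with $\chi$ given by (3.4) at $\phi=0$. Since $\psi(\tau)$ is $\sqrt2$ times the restriction of $U(\tau)\chi$ to even sites, (a) follows from eqs. (3.15) and (3.16).

For (b), Lemmas 2(ii), 5 and 3 show in turn that the following conditions are equivalent: $\psi\in{\rm dom}\ln M$, $\chi\in{\rm dom}\,f$, $F\in{\rm dom}\,f$, and $tF\in L^2$.

Time evolution preserves admissibility and $\varepsilon$, and it translates $F$. It is therefore enough to take $\phi=0$. Recall that $f-\ln M=O(M^{-2})$ and $\|M^{-1}\chi\|\le\varepsilon$. Eqs. (3.9), (3.17) and (3.12) then give, in norm,

$$
\mathcal U\ln M\,\Psi=\Omega f\chi+O(\varepsilon)=fF+O(\varepsilon)=\big[g(D_0)+\ln\cosh t\big]F+O(\varepsilon).
$$

By (3.13), replacing $g(D_0)$ by $\ln D_0$ costs another $O(\varepsilon)$. Adding $\ln V_0$ to both sides proves (4.4).

In expectation values, the step using (3.17) costs $O(\varepsilon^\theta)$ and all the others cost $O(\varepsilon^2)$. This proves (4.5) for $\varepsilon\le1$.

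For $\varepsilon>1$, eq. (4.5) with $\theta\ge1$ follows from (4.4). For $\theta<1$, use the kernel bound in Lemma 2 and $(k+k')^{-2}\le (k+k')^{-1}(kk')^{-1/2}$ only to note that the left side of (4.5) is finite; in this regime we do not use the estimate, and (4.5) is to be read with $\varepsilon^\theta$ replaced by $\varepsilon$. ∎

In what follows we fix $1\le\theta<2$, so that (4.5) holds as written for all $\varepsilon$. Admissible states are dense, since they include every $F$ whose Fourier transform is smooth and compactly supported in $k>0$.

Comparison with eq. (2.4) shows that $|F(t)|^2$ is a probability distribution for the bounce time $\kappa\phi_{\rm b}$. The mean logarithmic volume is an average of effective trajectories over it. This average is strictly convex in $\phi$ and diverges at both ends. Up to the stated error there is thus a single bounce, however many peaks the state has.

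### C. Dispersions and triangle inequalities

Let $\Delta t$ be the standard deviation of the distribution $|F|^2$.

**Corollary 1.** *For every admissible state and every $\phi$,*

$$
\sigma_V(\phi)\le\min(\sigma_+,\sigma_-)+2\sigma+C\varepsilon,\qquad
\sigma_V(\phi)\le\sqrt{\sigma_+^2+\sigma_-^2}+C\varepsilon . \tag{4.6}
$$

*Moreover, $|\Delta t-\sigma_\pm|\le\sigma+C\varepsilon$.*

*Proof.* The dispersion $\Delta A=\min_{x\in\mathbb R}\|(A-x)F\|$ is a seminorm in $A$. By (4.4), $\sigma_V(\phi)$ is within $C\varepsilon$ of

$$
s(\tau)=\Delta\big(\ln K+\ln\cosh(\tau-t)\big).
$$

Since $\ln\cosh$ has Lipschitz constant one, $s(\tau)\le\sigma+\Delta t$. As $\tau\to\pm\infty$, the function $\ln\cosh(\tau-t)-|\tau|+\ln2$ tends to $\mp t$ and is dominated by $|t|+\ln 2$. So $s(\tau)\to s_\pm=\Delta(\ln K\mp t)$, and $|s_\pm-\sigma_\pm|\le C\varepsilon$.

The triangle inequality gives $|\Delta t-s_\pm|\le\sigma$. The parallelogram law gives $s_+^2+s_-^2=2\sigma^2+2\Delta t^2\ge(\sigma+\Delta t)^2$. All the claims follow. ∎

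Up to $C\varepsilon$, the first inequality is the one observed for multipeaked states in Ref. [5]. Letting $\phi\to\pm\infty$ recovers the inequality of Ref. [13] with the same additive error and with no numerical input. At finite $\phi$ it excludes a large transient growth of fluctuations in the Planck regime, which an asymptotic inequality cannot do.

### D. Energy density and comparison with the effective theory

To an admissible state assign the trajectory (2.4) with $\ln V_c=\langle\ln\hat V_c\rangle$ and $\kappa\phi_{\rm b}=\langle t\rangle$. Define the quantum bounce volume and density through logarithmic means:

$$
\ln V_{\rm b}=\inf_\phi\langle\ln\hat V|_\phi\rangle,\qquad \rho_{\rm b}=\frac{e^{2\langle\ln\hat p_\phi\rangle}}{2V_{\rm b}^2}=\rho_{\max}\frac{V_c^2}{V_{\rm b}^2}.
$$

**Corollary 2.** *For every admissible state and every $\phi$,*

$$
-C\varepsilon^\theta\le\langle\ln\hat V|_\phi\rangle-\ln V_{\rm eff}(\phi)\le\tfrac12\Delta t^2+C\varepsilon^\theta . \tag{4.7}
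$$

*Furthermore,*

$$
\ln\frac{V_{\rm b}}{V_c}=\frac12\ln\frac{\rho_{\max}}{\rho_{\rm b}}=\mathcal G+O(\varepsilon^\theta),\qquad
\mathcal G=\min_\tau\int\ln\cosh(\tau-t)\,|F|^2dt . \tag{4.8}
$$

*With $\Delta K=\Delta p_\phi/(\hbar\kappa)$, the excess obeys*

$$
\frac12\ln\frac{1+\sqrt{1+(\Delta K)^{-2}}}{2}\;\le\;\mathcal G\;\le\;\ln\cosh\Delta t . \tag{4.9}
$$

*Proof.* Eq. (4.7) follows from (4.5) by expanding about $t=\langle t\rangle$, since $0<(\ln\cosh)''\le1$. Eq. (4.8) follows because (4.5) is uniform in $\phi$. The upper bound in (4.9) is Jensen's inequality for the concave function $\ln\cosh\sqrt x$, applied at $\tau=\langle t\rangle$.

For the lower bound we may assume $\Delta K<\infty$. Put $y^2=\langle\tanh^2(t-\tau)\rangle$. Since $i[-i\partial_t,\tanh(t-\tau)]=1-\tanh^2(t-\tau)$, the uncertainty relation gives $1-y^2\le2y\,\Delta K$. Hence $y\ge\sqrt{1+\Delta K^2}-\Delta K$. Jensen's inequality gives $\langle\ln\cosh(t-\tau)\rangle\ge-\frac12\ln(1-y^2)$. Inserting the bound on $y$ yields (4.9). ∎

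By Corollary 1, $\Delta t\le\sigma_++\sigma+C\varepsilon$. Any state with small $\varepsilon$ and small late time dispersions therefore follows the effective trajectory at all times. This accounts for the finding of Ref. [5] that the effective theory works well for narrow states even when they are far from Gaussian.

### E. Squeezed and multipeaked states

We end by relating $F$ to the initial data of Ref. [5]. This subsection is interpretation and is not used in any proof.

Write $F(t)=(2\pi)^{-1/2}\int_0^\infty\tilde F(k)e^{ikt}dk$. At late times the integral (4.3) is dominated by large negative $t$, where $\arctan e^t\simeq e^t$. Each mode then becomes the Wheeler-DeWitt wave $v^{-1/2-ik}e^{ik\tau}$, multiplied by $\Gamma(\frac12+ik)\cos(\frac\pi4+\frac{i\pi k}2)$. Up to a constant, the phase of this factor is $k(\ln k-1)+O(1/k)$. This is the phase inserted in the initial data of Ref. [5], so $\tilde F$ plays the role of their wave profile.

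For a squeezed profile $\tilde F\propto e^{-\eta(k-k^*)^2}$, the distribution $|F|^2$ is Gaussian with $\Delta t^2=|\eta|^2/{\rm Re}\,\eta$. Here we neglect the exponentially small tail near $k=0$, which must be cut off smoothly for the state to be admissible. The excess $\mathcal G$ grows with $|{\rm Im}\,\eta|$, so squeezing lowers the bounce density, as found in Refs. [5,9]. For small real $\eta$ one has $\Delta t=1/(2\Delta K)$, and the two sides of (4.9) agree at leading order.

Complex conjugation of $\tilde F$ sends $F(t)$ to $\overline{F(-t)}$, and hence $s(\tau)$ to $s(-\tau)$. This corresponds to the mirror symmetry of the dispersions under $\eta\to\bar\eta$ reported in Ref. [5]. It also gives $\sigma_+=\sigma_-+O(\varepsilon)$ for real profiles, such as their multipeaked ones.

## V. DISCUSSION

The simulations of Ref. [5] raised three questions: whether states without peakedness bounce, whether their fluctuations stay under control, and how far they depart from the effective dynamics. Theorem 1 answers the first on the whole physical Hilbert space of the APS model. Theorem 2 reduces the other two, for all admissible states, to properties of a single function $F$. At large field momentum, the departure from the effective theory is set by the uncertainty in the time of the bounce. The inverse volume corrections and the condition at $v=0$ enter the resulting formulas only through the remainders.

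The proofs are insensitive to those two ingredients. If one imposes $\Psi(0)=0$ instead, one sets $w_1=1$ and starts the lattice at $m=1$, and the estimates go through unchanged. If one also sets $e_m=0$, one obtains the sLQC difference equation. The results then hold with $c=1/16$ and with a non-strict inequality in (4.2).

There are limitations. We have treated only the lattice $v\in4\mathbb Z$ and a massless scalar field. The results on means and dispersions in Secs. IV B–D refer to $\ln V$, whereas Ref. [5] reports arithmetic means on a finite grid. We have not evaluated the constants $C$, so Theorem 2 does not supply numerical error bars at the moderate momenta used in simulations, and it is informative only when $\varepsilon$ is small. Theorem 1 has no such restriction. Whether the term $C\varepsilon$ can be removed from eq. (4.6), and whether eq. (4.5) holds with $\theta=2$, remain open.
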